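\documentclass[11pt]{amsart}
\usepackage{amsfonts}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{{\varepsilon}}
\renewcommand{\phi}{{\varphi}}
\newcommand{\Harm}{{\mathcal H}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}[theorem]{Main Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Local symmetry and low eigenvalues of geodesic spheres]
{Local symmetry of harmonic spaces and the low eigenvalues of small
geodesic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


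\begin{abstract}
Arias-Marco and Schueth proved that in a harmonic space the Laplace
spectra of the small geodesic spheres centered at a point~$p$ determine
$|\nabla R|_p$, and hence detect local symmetry. We give a short,
self-contained proof which uses no heat invariants. It yields an
explicit formula for $|\nabla R|_p^2$ in terms of the first positive
eigenvalue and the sum of the eigenvalues arising from the spherical
harmonics of degree two.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\noindent
Let $0=\lambda_0(\Sigma)<\lambda_1(\Sigma)\le\lambda_2(\Sigma)\le\ldots$
be the eigenvalues of the Laplace operator of a closed connected
Riemannian manifold~$\Sigma$, repeated according to multiplicity. Two
manifolds are {\it isospectral\/} if these sequences agree. When
$\Sigma$ runs through the small geodesic spheres $S_r(p)$ of a
manifold~$M$, one may ask what the eigenvalues reveal about $M$ at~$p$.
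Questions of this type were studied by Gray and Vanhecke~\cite{GV} for
volumes, and by Chen and Vanhecke~\cite{CV} for spectra and other
invariants.

We consider {\it harmonic\/} spaces, that is, connected Riemannian
manifolds whose volume density in normal coordinates around any point
depends only on the distance from that point. Besides the flat and the
rank one symmetric spaces, they include the nonsymmetric examples of
Damek and Ricci~\cite{DR}. Some of the latter have the same volume
density as a symmetric space, so volumes of spheres cannot tell whether
the curvature tensor~$R$ is parallel. Arias-Marco and Schueth showed
that spectra can:

\begin{maintheorem}[\cite{AS}]
\label{thm:main}
Let $p_1$ and $p_2$ be points of harmonic spaces $M_1$ and~$M_2$,
respectively. Suppose that $S_r(p_1)$ is isospectral to $S_r(p_2)$ for
all sufficiently small $r>0$. Then
$|\nabla R|^2_{p_1}=|\nabla R|^2_{p_2}$.
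\end{maintheorem}

\begin{corollary}[\cite{AS}]
\label{cor:main}
If this hypothesis holds for all $(p_1,p_2)\in M_1\times M_2$ and one of
the two spaces is locally symmetric, then so is the other.
\end{corollary}

The purpose of this note is to give a simpler proof. We deduce
Theorem~\ref{thm:main} from the following expansion, which we have not
found in the literature.

\begin{theorem}
\label{thm:formula}
Let $M$ be a harmonic space of dimension $n\ge2$, let $p\in M$, and put
$N:=\frac12(n-1)(n+2)$. Then, as $r\downarrow0$, we have
$r^2\lambda_1(S_r(p))\to n-1$ and
$$
\sum_{j=n+1}^{n+N}\lambda_j(S_r(p))
=n(n+2)\,\lambda_1(S_r(p))
-\frac{|\nabla R|_p^2}{6(n+3)(n+4)}\,r^4+O(r^5).
$$
\end{theorem}

In particular, only finitely many eigenvalues of each sphere are needed.

The proof in~\cite{AS}, the only earlier one known to us, is based on
the heat invariants $a_0$ and~$a_2$ of $S_r(p)$. It expands the shape
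operator up to order~$r^5$, inserts the result into the Gauss equation,
and simplifies by means of the harmonicity conditions of orders two,
four and six. Two cubic curvature invariants remain, and these are
eliminated with the help of a formula of Lichnerowicz. (Szab\'o, whose
claimed examples of isospectral geodesic spheres contradict the theorem,
objected to this last step in~\cite{Sz}.) None of these computations
occurs below. We expand the metric only up to its cubic term, which is
linear in~$\nabla R$, and the only curvature identities we use are the
Einstein condition and those valid in every manifold. The companion
result for geodesic balls in~\cite{AS} is not treated here.

The idea is to regard the rescaled geodesic sphere as a perturbation of
the round sphere. In a harmonic space the volume form is not perturbed,
up to a constant, and the linear functions remain eigenfunctions. The
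product rule then tells us how the Laplace operator acts on the
$N$-dimensional space of quadratic spherical harmonics. Its trace on
this space is exactly $n(n+2)\lambda_1$. The space fails to be
invariant, to leading order, by a term linear in~$\nabla R$, and the sum
of the eigenvalues falls short of the trace by a multiple of the squared
norm of that term.

Several ingredients are known, although we include their proofs. The
linear eigenfunctions of Lemma~\ref{lem:linear} are discussed by Knieper
and Peyerimhoff~\cite{KP}, who refer to Ranjan and Shah~\cite{RS}; see
also \cite[Proposition~3.7]{CR}. The mean value formula in
Lemma~\ref{lem:curv}(ii) goes back to \cite{GV} and~\cite{NV} and is
used in~\cite{AS} as well. The invariance argument for
Proposition~\ref{prop:quad}(ii) is familiar from the standard minimal
immersions of homogeneous spaces~\cite{Ta}, and the estimates in
Section~\ref{sec:proof} are an elementary instance of second order
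Rayleigh--Schr\"odinger perturbation theory~\cite{Ka}.

Section~\ref{sec:prelim} sets up the rescaled Laplace operator and
collects the facts about curvature that we need. In
Section~\ref{sec:exp} we apply this operator to linear and quadratic
functions. Section~\ref{sec:proof} contains the proofs of
Theorems~\ref{thm:formula} and~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The Laplace operator of small geodesic spheres}\

\noindent
From now on $M$ is a harmonic space of dimension $n\ge2$, $p\in M$, and
$r>0$ is small. Laplace operators are positive semi-definite. We use two
classical facts \cite[Chapter~6]{Be}: $M$ is Einstein, and the volume
density $\theta(r)$ is the same function of the radius for all centers.
By the second fact, the distance function $d_q$ from any point~$q$
satisfies, within the injectivity radius and away from~$q$,
\begin{equation}
\label{eq:dist}
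\Delta^M d_q=-h\circ d_q,\qquad\text{where }
h(r):=\frac{n-1}r+\frac{\theta'(r)}{\theta(r)}.
\end{equation}

Identify $T_pM$ with $\R^n$ by an orthonormal basis $e_1,\ldots,e_n$.
We choose the sign of~$R$ so that the Jacobi operator is
$R_x:=R(x,\,.\,)x$, and put $R'_x:=(\nabla_xR)(x,\,.\,)x$. These are
symmetric matrices with entries
$$
(R_x)_{ij}=\sum_{a,b}R_{aibj}\,x_ax_b,\qquad
(R'_x)_{ij}=\sum_{a,b,c}\nabla_cR_{aibj}\,x_ax_bx_c.
$$
Let $S\subset\R^n$ be the unit sphere, let $G(x)$ be the matrix of the
metric in normal coordinates at~$p$, and let $A(x):=G(x)^{-1}$. For
$u\in S$ we have $A(ru)u=u$ by the Gauss lemma. Moreover,
$r^2\<G(ru)w,w\>=|J(r)|^2$ for the Jacobi field given in a parallel
frame by $J(r)=rw-\frac{r^3}6R_uw-\frac{r^4}{12}R'_uw+O(r^5)$. Hence,
uniformly in~$u$,
\begin{equation}
\label{eq:A}
A(ru)=\Id+\frac{r^2}3R_u+\frac{r^3}6R'_u+O(r^4).
\end{equation}

Pull back the metric of $S_r(p)$ to~$S$ by $u\mapsto\exp_p(ru)$ and
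divide it by~$r^2$. The resulting metric is $G(ru)|_{u^\perp}$. Its
volume form is the round one times the \emph{constant} $\theta(r)$, so
its Laplace operator is
$$
\Delta_rf=-\dive\bigl(A(ru)\grad f\bigr),
$$
where $\dive$ and $\grad$ refer to the round metric. The coefficients
are smooth in $(r,u)$, also at $r=0$, where we get the round Laplace
operator~$\Delta_0$. Let $du$ be the round measure of total mass one,
and let $(\,.\,,.\,)$ and $\|\,.\,\|$ be the inner product and norm of
$L^2(S,du)$. Each $\Delta_r$ is symmetric for this one inner product:
\begin{equation}
\label{eq:form}
(\Delta_rf,k)=\int_S\<A(ru)\grad f,\grad k\>\,du.
\end{equation}
Its eigenvalues are $\mu_j(r):=r^2\lambda_j(S_r(p))$.

Let $\Harm_\ell$ be the space of spherical harmonics of degree~$\ell$,
the eigenspace of $\Delta_0$ for $\ell(\ell+n-2)$. For $\ell=1,2,3$
these eigenvalues are $n-1$, $2n$ and $3n+3$. The space $\Harm_1$ is
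spanned by $u_1,\ldots,u_n$. The space $\Harm_2$ has dimension~$N$ and
consists of the functions $f_B(u):=\<Bu,u\>$ with $B$ symmetric and
trace-free. By (\ref{eq:A}) and~(\ref{eq:form}),
\begin{equation}
\label{eq:compare}
(\Delta_rf,f)=(1+O(r))\,(\Delta_0f,f)\quad
\text{uniformly in }f\in C^\infty(S).
\end{equation}
The min-max principle therefore gives
\begin{equation}
\label{eq:minmax}
\mu_j(r)=\mu_j(0)+O(r)\quad\text{for each }j.
\end{equation}
Below, error terms for functions are meant in the norm $\|\,.\,\|$, and
they are uniform on bounded subsets of the finite-dimensional spaces
$\Harm_2$ and~$\Harm_3$.

\subsection{Curvature identities}\

\noindent
Recall that the mean value of $u_{a_1}\cdots u_{a_{2\ell}}$ over~$S$ is
the sum, over all pairings of the $2\ell$ indices, of the corresponding
products of Kronecker symbols, divided by $n(n+2)\cdots(n+2\ell-2)$.
(This is Wick's formula for the Gaussian measure, in polar coordinates.)
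So if $T$ is a tensor of order~$\ell$ all of whose traces vanish, then
\begin{equation}
\label{eq:mean}
\int_ST(u,\ldots,u)^2\,du
=\frac1{n(n+2)\cdots(n+2\ell-2)}\sum_{\pi}\<T,\pi T\>,
\end{equation}
where $\pi$ runs through the permutations of the $\ell$ indices. Here
norms and inner products of tensors and matrices are sums over all
components. In particular, $\|f_B\|^2=\frac2{n(n+2)}|B|^2$.

\begin{lemma}
\label{lem:curv}
{\rm(i)} For each trace-free symmetric matrix~$B$, the function
$u\mapsto\Tr(BR_u)$ lies in $\Harm_2$, and the function
$u\mapsto\Tr(BR'_u)$ lies in~$\Harm_3$.

{\rm(ii)} We have $\Tr(R'_u)=0$ and
$\displaystyle\int_S|R'_u|^2\,du=\frac{3\,|\nabla R|_p^2}{n(n+2)(n+4)}$.
\end{lemma}

\begin{proof}
(i) The euclidean Laplacian of $x\mapsto\Tr(BR_x)$ is
$-2\Tr(B\Ric)=0$, because $M$ is Einstein. Next, write
$K_{abc}:=\nabla_cR_{aibj}$, suppressing $i$ and~$j$. The trace of~$K$
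over any two of $a,b,c$ is a component of $\nabla\Ric$ or of the
divergence of~$R$. Both vanish, the latter by the contracted Bianchi
identity. Thus every entry of $R'_x$ is a harmonic cubic polynomial.

(ii) First, $\Tr(R'_u)=(\nabla_u\Ric)(u,u)=0$. By~(\ref{eq:mean}),
applied for each $i,j$, it remains to show that
$\sum_\pi\<K,\pi K\>=3|K|^2$, where $\pi$ permutes $a,b,c$ and we sum
over all five indices. The Bianchi identities give
$$
K_{abc}-K_{bac}=\nabla_cR_{abij},\quad
K_{abc}-K_{cba}=\nabla_iR_{acbj},\quad
K_{abc}-K_{acb}=\nabla_jR_{aibc}.
$$
So each of the three transpositions $\tau$ satisfies
$|K-\tau K|^2=|K|^2$, that is, $\<K,\tau K\>=\frac12|K|^2$. The cyclic
sum of $\nabla_cR_{abij}$ over $a,b,c$ is zero, so by the first of these
equations the even permutations contribute as much as the odd ones. The
total is $2\cdot\frac32|K|^2$.
\end{proof}

\section{Radial expansion of the Laplace operator on linear and
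quadratic functions}
\label{sec:exp}

\noindent
We begin with the linear functions, for which no expansion is needed.

\begin{lemma}
\label{lem:linear}
For small $r$, the operator $\Delta_r$ acts on $\Harm_1$ as
multiplication by~$\mu_1(r)$.
\end{lemma}

\begin{proof}
Let $w\in T_pM$, put $q=\exp_p(tw)$ in~(\ref{eq:dist}), and
differentiate at $t=0$. By the first variation formula, the derivative
of $d_q$ is $-F$, where $F(\exp_p(ru)):=\<u,w\>$. Hence
$\Delta^MF=-h'(r)F$ along $S_r(p)$. Since $F$ is constant in the radial
direction, $\Delta^MF$ agrees there with the Laplacian of $F|_{S_r(p)}$.
So $\Delta_r$ acts on $\Harm_1$ as the scalar $-r^2h'(r)$, which tends
to $n-1$. By~(\ref{eq:minmax}), the only eigenvalues near $n-1$ are
$\mu_1(r),\ldots,\mu_n(r)$. As $\dim\Harm_1=n$, they all equal this
scalar.
\end{proof}

Let $P$ be the orthogonal projection onto~$\Harm_2$. Using
Lemma~\ref{lem:curv}(i), define linear maps
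$$
D_r:\Harm_2\to\Harm_2,\quad D_rf:=P\Delta_rf,\qquad
W:\Harm_2\to\Harm_3,\quad (Wf_B)(u):=-\tfrac13\Tr(BR'_u).
$$

\begin{proposition}
\label{prop:quad}
For small $r$ the following hold.
\begin{itemize}
\item[(i)] $\Delta_rf=D_rf+r^3Wf+O(r^4)$ for $f\in\Harm_2$.
\item[(ii)] $\Tr(D_r)=n(n+2)\,\mu_1(r)$.
\item[(iii)] $\Tr(W^*W)=\dfrac{|\nabla R|_p^2}{6(n+4)}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) From $\grad u_i=e_i-u_iu$ and $A(ru)u=u$ we get
$\<A(ru)\grad u_i,\grad u_j\>=A_{ij}(ru)-u_iu_j$. By the product rule
and Lemma~\ref{lem:linear},
$$
\Delta_r(u_iu_j)=2(\mu_1(r)+1)\,u_iu_j-2A_{ij}(ru).
$$
Multiply by $B_{ij}$, sum, and use (\ref{eq:A}) and $\Tr(B)=0$:
$$
\Delta_rf_B=2(\mu_1(r)+1)f_B-\tfrac23r^2\Tr(BR_u)+r^3Wf_B+O(r^4).
$$
The first two terms on the right lie in $\Harm_2$ by
Lemma~\ref{lem:curv}(i), and the third is orthogonal to~$\Harm_2$. Now
apply $\Id-P$.

(ii) For an orthonormal basis $\{k_\alpha\}$ of $\Harm_\ell$, the tensor
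$\sum_\alpha dk_\alpha\otimes dk_\alpha$ does not depend on the basis.
It is therefore $O(n)$-invariant, hence a constant multiple $c_\ell$ of
the round metric. By~(\ref{eq:form}),
$$
\sum_\alpha(\Delta_rk_\alpha,k_\alpha)
=c_\ell\int_S\Tr\bigl(A(ru)|_{u^\perp}\bigr)\,du.
$$
The left hand side is $n\mu_1(r)$ for $\ell=1$ and $\Tr(D_r)$ for
$\ell=2$. So the ratio of these two numbers is independent of~$r$. At
$r=0$ it equals $2nN/(n(n-1))=n+2$.

(iii) Let $\{B_\alpha\}$ be an orthonormal basis of the trace-free
symmetric matrices. The functions $\sqrt{n(n+2)/2}\,f_{B_\alpha}$ form
an orthonormal basis of~$\Harm_2$. By Lemma~\ref{lem:curv}(ii),
\[
\Tr(W^*W)=\frac{n(n+2)}{18}\int_S\sum_\alpha\Tr(B_\alpha R'_u)^2\,du
=\frac{n(n+2)}{18}\int_S|R'_u|^2\,du
=\frac{|\nabla R|_p^2}{6(n+4)}.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:proof}

\noindent
It remains to compare the trace of $D_r$ with the sum of the eigenvalues
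near~$2n$.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The limit of $r^2\lambda_1(S_r(p))$ is given by~(\ref{eq:minmax}). Let
$n<j\le n+N$, and let $\phi$ be an eigenfunction of $\Delta_r$ with
$\|\phi\|=1$ and eigenvalue $\mu:=\mu_j(r)=2n+O(r)$. The spaces
$\Harm_0$ and $\Harm_1$ consist of eigenfunctions of $\Delta_r$ for
other eigenvalues, so they are orthogonal to~$\phi$. Thus
$$
\phi=f+\psi,\qquad f\in\Harm_2,\qquad
\psi\perp\Harm_0\oplus\Harm_1\oplus\Harm_2,\qquad \|f\|\le1.
$$
We pair the equation $\Delta_r\phi=\mu\phi$ with three kinds of
functions, using Proposition~\ref{prop:quad}(i) each time.

Pairing with $\psi$ gives
$$
(\Delta_r\psi,\psi)-\mu\|\psi\|^2=-(\Delta_rf,\psi)=O(r^3)\|\psi\|.
$$
Since $(\Delta_0\psi,\psi)\ge(3n+3)\|\psi\|^2$, the left hand side is at
least $\|\psi\|^2$ for small~$r$, by~(\ref{eq:compare}). Hence
$\psi=O(r^3)$.

For $k\in\Harm_3$ we have $\Delta_rk=(3n+3)k+O(r)$, so pairing with $k$
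gives
$$
\mu(\psi,k)=(\Delta_rf,k)+(\psi,\Delta_rk)
=r^3(Wf,k)+(3n+3)(\psi,k)+O(r^4).
$$
As $\mu=2n+O(r)$ and $\psi=O(r^3)$, it follows that
\begin{equation}
\label{eq:psi}
(\psi,k)=-\frac{r^3}{n+3}\,(Wf,k)+O(r^4).
\end{equation}

Finally, pair with $e\in\Harm_2$ and use (\ref{eq:psi}) for $k=We$:
\begin{align*}
\mu(f,e)=(\Delta_rf,e)+(\psi,\Delta_re)
&=(D_rf,e)+r^3(\psi,We)+O(r^7)\\
&=(D_rf,e)-\frac{r^6}{n+3}\,(Wf,We)+O(r^7).
\end{align*}
In other words, the endomorphism $E_r:=D_r-\frac{r^6}{n+3}W^*W$
of~$\Harm_2$ satisfies $E_rf=\mu f+O(r^7)$.

Apply this to orthonormal eigenfunctions $\phi_j=f_j+\psi_j$ belonging
to $\mu_j(r)$, for $n<j\le n+N$. We have
$(f_i,f_j)=\delta_{ij}-(\psi_i,\psi_j)=\delta_{ij}+O(r^6)$. So the $f_j$
form a basis of $\Harm_2$ whose dual basis stays bounded as
$r\downarrow0$, and the matrix of $E_r$ in this basis is
$\diag(\mu_j(r))+O(r^7)$. Taking the trace and using
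Proposition~\ref{prop:quad}(ii) and~(iii), we obtain
$$
\sum_{j=n+1}^{n+N}\mu_j(r)=\Tr(E_r)+O(r^7)
=n(n+2)\,\mu_1(r)-\frac{|\nabla R|_p^2}{6(n+3)(n+4)}\,r^6+O(r^7).
$$
Division by $r^2$ completes the proof.
\end{proof}

\begin{proof}[Proof of the Main Theorem~\ref{thm:main}]
If one of the spaces has dimension one, then its spheres have finite
spectrum, so both spaces have dimension one and are flat. Otherwise, by
Theorem~\ref{thm:formula}, the spectra of the small spheres around a
point~$p$ determine first $n=1+\lim_{r\downarrow0}r^2\lambda_1(S_r(p))$,
and then
$$
|\nabla R|_p^2=6(n+3)(n+4)\,\lim_{r\downarrow0}\frac1{r^4}
\Bigl(n(n+2)\,\lambda_1(S_r(p))-\sum_{j=n+1}^{n+N}\lambda_j(S_r(p))\Bigr).
$$
By hypothesis, these limits are the same for $p_1$ and~$p_2$.
\end{proof}

Corollary~\ref{cor:main} follows, since local symmetry means that
$\nabla R$ vanishes at every point.

\begin{remark}
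For the rank one symmetric spaces, Theorem~\ref{thm:formula} can be
compared with the explicit spectra of Bettiol, Lauret and
Piccione~\cite{BLP}. Consider, for example, complex hyperbolic space of
real dimension $n=2m\ge4$ with curvature in $[-4,-1]$, and put
$s:=\sinh^{-2}r$ and $c:=\cosh^{-2}r$. For small~$r$ one has
$\lambda_1=(2m-1)s-c$. The eigenvalues
$\lambda_{n+1},\ldots,\lambda_{n+N}$ are $4ms-4c$, with multiplicity
$m(m+1)$, and $4ms$, with multiplicity $m^2-1$. Their sum is
$4m(m+1)\lambda_1=n(n+2)\lambda_1$, in accordance with $\nabla R=0$.
\end{remark}

\end{document}
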